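\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{Norms of Roots of Fewnomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the univariate polynomials with a fixed support $A$ of $k$ exponents, let $U_j^A$ consist of those whose $j$-th and $(j+1)$-st smallest roots differ in norm. For $k=3$, Theobald and de Wolff showed that $U_j^A$ retracts to a torus knot for all but one $j$. We study how the topology depends on $k$. Every component of $U_j^A$ has the homotopy type of a product $S^1\times K$. If, as for the torus knots, its loops span a group of rank one in the homology of the coefficient torus, then $K$ has no rational homology above degree $k-3$. As a main result, we show that for $k\ge5$ this is the only restriction on the Betti numbers. More precisely, $k$ terms suffice to realize every connected compact polyhedron in $\R^{k-3}$ and the suspension of every compact polyhedron in $\R^{k-3}$. Moreover, for $k\ge4$ the largest possible total Betti number of the sets $U_j^A$ in degree $n$ has exact order $n^{2k-4}$.
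\end{abstract}

\maketitle

\section{Introduction}

How the norms of the roots of a sparse polynomial depend on its coefficients is an old question, and for trinomials the answer goes back to Bohl \cite{Bohl}. The topology of the corresponding parameter space was found much later by Theobald and de Wolff \cite{TdW}.

Let $A\subset\N$ be finite with $0\in A$ and $\gcd A=1$, and put $k=\#A\ge3$ and $n=\max A$. Let $T_A\cong(\C^*)^{k-1}$ be the space of polynomials $\sum_{a\in A}c_az^a$ with non-zero coefficients, up to a scalar factor. Order the roots so that $|z_1|\le\dots\le|z_n|$, and set
\[
U_j^A\ =\ \{f\in T_A\ :\ |z_j|<|z_{j+1}|\},\qquad 1\le j\le n-1 .
\]
For $A=\{0,t,s+t\}$, the main theorem of \cite{TdW} says that $U_j^A$ retracts to the torus knot $K(s+t,s)$ if $j\ne t$, whereas $\pi_1(U_t^A)=\Z^2$. General supports are left there as an open problem.

To compare the two situations, define the \emph{rank} of a connected component $C$ of $U_j^A$ as the rank of the image of $H_1(C;\Z)$ in $H_1(T_A;\Z)$. The torus knots have rank one, and the exceptional set $U_t^A$ has rank two. We consider the following questions.
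\begin{enumerate}
\item[(A)] Which Betti numbers can a component of rank one have for $k$ terms?
\item[(B)] How many terms are needed for a prescribed homotopy type?
\item[(C)] For fixed $k$, how fast can the topology grow with the degree $n$?
\end{enumerate}

We answer (A) completely for $k\ge5$. The Poincar\'e polynomials that occur are exactly
\[
(1+x)\,p(x)\qquad\text{with}\quad p\in\N[x],\quad p(0)=1,\quad \deg p\le k-3
\]
(Corollary \ref{Cor:Main}). For $k=3$ this list consists of the Poincar\'e polynomial of the torus knot.

Concerning (B), every component is homotopy equivalent to a product $S^1\times K$. For $k\ge5$ terms, $K$ can be any connected compact polyhedron in $\R^{k-3}$, or the suspension of any compact polyhedron in $\R^{k-3}$ (Theorem \ref{Thm:Main}). The sphere $K=S^d$ with $d\ge2$ needs exactly $d+3$ terms. Seven terms suffice for all fundamental groups $\Z\times G$ with $G$ finitely presented.

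Concerning (C), the Betti numbers of all the sets $U_j^A$ add up to $O(n^{2k-4})$ (Theorem \ref{Thm:Upper}). For every $k\ge4$, this order is attained already by the number of components (Theorem \ref{Thm:Lower}). For example, $A=\{0,1,3,n\}$ gives $\Theta(n^4)$ components, while trinomials give $n-1$. Question (A) remains open for $k=4$.

The main difficulty is that with $k$ fixed, the only free data are $k-1$ integers, while the shape to be realized is arbitrarily complicated. We use exponents on three scales. The lowest scale provides many points of the unit circle with rationally independent arguments. The middle scale places a root near each of them, at a prescribed distance from the circle. A single exponent on the top scale bends the walls along which these roots cross the circle.

Section \ref{Sec:Prelim} contains elementary reductions, and Section \ref{Sec:Classical} discusses earlier work. The walls are constructed in Section \ref{Sec:Local}. Questions (A) and (B) are treated in Section \ref{Sec:Top} and Question (C) in Section \ref{Sec:Growth}. Section \ref{Sec:Final} lists what remains open.

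\section{Preliminaries}\label{Sec:Prelim}

\subsection{Amoebas and the unit circle}
The amoeba of $f$ is the set of the numbers $\log|z_i|$. Thus $f\in U_j^A$ means that its complement has a component of order $j$ in the sense of \cite{FPT}. Let $V\subset T_A$ be the set of polynomials without roots on the unit circle $S^1$. It is the disjoint union of the open sets $V_0,\dots,V_n$, where $V_j$ consists of those with exactly $j$ roots in the unit disk.

The group $\C^*$ acts on $T_A$ by $f(z)\mapsto f(\omega z)$. The action is free because $\gcd A=1$. Rescaling by a very large or very small $\omega>0$ shows that $V_0$ and $V_n$ have no relatively compact components.

\begin{lemma}\label{Lem:Reduction}
For $1\le j\le n-1$, the inclusion $V_j\subset U_j^A$ is a homotopy equivalence. Moreover, $V\cong S^1\times(V/S^1)$, and every component of $U_j^A$ is homotopy equivalent to $S^1\times K$ for a finite connected complex $K$.
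\end{lemma}

\begin{proof}
The action of $\R_{>0}$ retracts both $V_j$ and $U_j^A$ to the set where $|z_j|<|z_{j+1}|$ and $|z_jz_{j+1}|=1$. Choose integers $m_a$ with $\sum m_a=0$ and $\sum am_a=1$. The argument of $\prod c_a^{m_a}$ is an equivariant map $T_A\to S^1$, so it trivializes the circle action. Its fibers in $V$ are semialgebraic and therefore have finite homotopy type.
\end{proof}

The circle orbits are the counterparts of the torus knots. They show that the rank of a component is at least one.

\subsection{Regular systems of inequalities}
Let $g=(g_1,\dots,g_M)$ be $C^1$-functions on a compact box $X$ in a Euclidean space, and put $R(g)=\{\min g_\nu>0\}$. We call $g$ \emph{regular} if $\{\min g_\nu\ge0\}$ lies in the interior of $X$, and at each point of this set some vector has positive derivative on all $g_\nu$ that vanish there.

\begin{lemma}\label{Lem:Stable}
If $g$ is regular and $g'$ is sufficiently $C^1$-close to $g$, then $\{\min g'_\nu\ge0\}$ lies in the interior of $X$ and $R(g')\simeq R(g)$.
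\end{lemma}

\begin{proof}
Let $m=\min g_\nu$. A partition of unity gives $\eps>0$ and a smooth vector field $\xi$, compactly supported in the interior of $X$, such that $\xi g_\nu\ge1$ wherever $m\ge-3\eps$ and $g_\nu\le3\eps$. For $g'$ close to $g$, both $R(g)$ and $R(g')$ lie between $\{m>\eps\}$ and $\{m>-\eps\}$, and both are invariant under the forward flow of $\xi$. At time $4\eps$ the flow maps $\{m>-\eps\}$ into $\{m>\eps\}$. This gives homotopy inverse maps between $R(g)$ and $R(g')$.
\end{proof}

We write $\Sigma K$ for the unreduced suspension of $K$. The first part of the next lemma is a standard approximation by balls; compare \cite{NSW}.

\begin{lemma}\label{Lem:Balls}
Let $K\subset\R^r$ be a non-empty compact polyhedron. There are $R,\varrho>0$ and finitely many $p_\nu\in\R^r$ such that the system
\begin{equation}\label{Equ:Balls}
R^2-|y|^2>0,\qquad |y-p_\nu|^2-\varrho^2>0\quad\text{for all }\nu
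\end{equation}
is regular on a large box, both for $y\in\R^r$ and for $y\in\R^{r+1}\supset\R^r\times\{0\}$. Its solution set is homotopy equivalent to $K$ in the first case and to $\Sigma K$ in the second.
\end{lemma}

\begin{proof}
Let $\Omega\simeq K$ be a smooth compact regular neighborhood of $K$, contained in $\{|y|<R\}$. Let $\psi$ be the signed distance to $\partial\Omega$, negative inside. For small $\varrho$, choose a finite $\varrho/2$-dense subset $\{p_\nu\}$ of $\{|y|\le R,\ \psi\ge0\}$.

In $\R^r$, the solution set $K'$ contains $\{\psi<-\varrho\}$, and all solutions of the non-strict inequalities satisfy $\psi\le-\varrho/2$. If such a solution has $|y-p_\nu|=\varrho$, then
\[
\var\!\!\phantom{.}\varrho/2\ \le\ \psi(p_\nu)-\psi(y)\ =\ \langle\nabla\psi(y),p_\nu-y\rangle+O(\varrho^2).
\]
Hence $-\nabla\psi$ strictly increases $|y-p_\nu|$, which proves regularity. The flow of $-\nabla\psi$, cut off below the level $-2\varrho$, preserves $K'$ and pushes it into $\{\psi<-\varrho\}$. So $K'\simeq\Omega$.

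In $\R^{r+1}$, write $y=(y',h)$. Regularity at points with $h=0$ follows from the first case. Each half-space $\pm h\ge0$ is mapped homeomorphically onto a convex set by $y\mapsto(y',|y|^2)$, and in these coordinates all inequalities \eqref{Equ:Balls} are affine. This gives regularity where $h\ne0$, by moving towards a strict solution. It also shows that the solution set is a union of two contractible manifolds along their common boundary $K'$. Such a union is homotopy equivalent to $\Sigma K'$.
\end{proof}

\section{Classical results and modern developments}\label{Sec:Classical}

Bohl \cite{Bohl} counted the roots of a trinomial in a disk by the integers in an interval, whose endpoints are phase functions of the coefficients. The phase functions in Sections \ref{Sec:Local} and \ref{Sec:Growth} are of the same kind. Theobald and de Wolff \cite{TdW} described the trinomials with a root of given norm by hypotrochoids. Barrera, Campa and Navarrete \cite{BCN} studied the analogous curves for harmonic trinomials.

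In several variables, the sets $U_\alpha^A$ were investigated by Rullg{\aa}rd \cite{Rull}, who raised the question of their connectivity. It was answered for barycentric circuits in \cite{TdW1}. For the complement of the ordinary discriminant of a fewnomial, Esterov and Lang \cite{EL} determined the braid monodromy.

In control theory, the partition of a linear family of polynomials by the number of roots in a disk or half-plane is called $D$-decomposition. Bounds for the number of regions are due to Gryazina and Polyak \cite{GP} for few parameters and to Vasil'ev \cite{Vas} in general. Violet \cite{Violet} described the strata when all coefficients are free. In our setting, the classical bounds of real algebraic geometry give $O(n^{2k-2})$ regions.

Realization theorems for semialgebraic parameter spaces go back to Mn\"ev \cite{Mnev}. Our concern is the quantitative form of such a statement, in which the dimension of the parameter space is fixed in advance.

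\section{The Local Structure of the Parameter Space of Fewnomials}\label{Sec:Local}

Throughout this section, $k\ge5$ and $r=k-3$. We use Kronecker's theorem in the following form. If $\theta_1,\dots,\theta_D,2\pi$ are linearly independent over $\Q$, then every tail of the sequence $(e^{ib\theta_1},\dots,e^{ib\theta_D})_{b\in\N}$ is dense in $(S^1)^D$. We first produce such angles.

\begin{lemma}\label{Lem:Independent}
Let $\eta>0$, and let $(x^\nu_1,x^\nu_2)\in(S^1)^2$, $1\le\nu\le M$, satisfy $x_2^\nu\in\{x_1^\nu,\overline{x_1^\nu}\}$. There is a trinomial $P_0=1+c_1z^{b_1}+c_2z^{b_2}$, with coprime $b_1<b_2$ and $0<|c_i|<\eta$, with the following properties.
\begin{enumerate}
\item The zeros $\theta_1,\dots,\theta_D$ of $|P_0(e^{i\theta})|^2-1$ modulo $2\pi$ are simple, and together with $2\pi$ they are linearly independent over $\Q$.
\item We have $D\ge M$, and $(e^{ib_1\theta_\nu},e^{ib_2\theta_\nu})$ is $\eta$-close to $(x_1^\nu,x_2^\nu)$ for $\nu\le M$.
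\end{enumerate}
\end{lemma}

\begin{proof}
Take $b_1$ large and even, $b_2=2b_1+1$ and $D=2b_2$. The zeros of $\RE(z^{b_2}-z^{b_1})$ on $S^1$ are the solutions of $z^{b_2\pm b_1}=1$, and they are simple except for $z=1$. On each of the two groups of solutions, $z\mapsto z^{b_1}$ is a permutation. So we can choose $M$ distinct simple zeros satisfying (2).

Now let $p=e_2z^{b_2}-e_1z^{b_1}$ with $(e_1,e_2)$ close to $(1,1)$ and $|e_1|<|e_2|$. Under this inequality $\RE p$ changes sign $D$ times on $S^1$, so it has exactly $D$ zeros, all simple. For $P_0=1+\rho p$ with $\rho$ real, we have $|P_0|^2-1=\rho\,(2\RE p+\rho|p|^2)$. For small $\rho$, the second factor has $D$ simple zeros $\theta_l$, which are real analytic in $(\rho,e_1,e_2)$. It suffices to show that no non-trivial integer combination $\sum m_l\theta_l$ is constant. Then (1) holds for almost all parameters.

Suppose that $\sum m_l\theta_l$ is constant, and put $\rho=0$ and $b=b_1+b_2$. A substitution $z=e^{i\alpha}\zeta$ turns $\RE p=0$ into
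\[
\zeta^D-1\ =\ x\zeta^{b}-\bar x\zeta^{b_2-b_1},\qquad |x|<1,
\]
where $\alpha$ and $x$ vary independently. Thus $\theta_l=\alpha+\Lambda_l(x)$, with $\Lambda_l$ real analytic on the unit disk. Hence $\sum m_l=0$, and $\sum m_l\Lambda_l$ is constant on the disk.

Label the zeros so that $\Lambda_l(0)=2\pi l/D$, and let $\omega=e^{2\pi i/D}$. By Lagrange inversion for $\zeta^D-1=x\zeta^b$, the coefficient of $x^s\bar x^0$ in $i\Lambda_l$ is
\[
\frac1{Ds}\binom{sb/D-1}{s-1}\,\omega^{lbs}.
\]
As $\gcd(b,D)=1$, the binomial coefficient is non-zero for $1\le s<D$. So $\sum_l m_l\omega^{lbs}=0$ for $0\le s<D$, and all $m_l$ vanish.
\end{proof}

Next we define a local model for the polynomials with a root on $S^1$. Let
\begin{align*}
E&=\{(\delta_0,\dots,\delta_r,\gamma)\in\C^{r+2}\ :\ \delta_0\in\R\}\ \cong\ \R^{2k-3},\\
Q&=\{(\delta,\gamma)\in E\ :\ |\delta_i|\le1,\ |\gamma|\le1/2\},\\
\mathcal X&=\{x\in(S^1)^r\ :\ x_2\in\{x_1,\bar x_1\}\}.
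\end{align*}
Write $\delta[x]=\delta_0+\sum_{i=1}^r\delta_ix_i$. For $x\in\mathcal X$, $|u|=1/3$ and $t\in\R$, consider the equation
\begin{equation}\label{Equ:Wall}
w+i\sigma\ =\ t+\delta[x]+u\,(e^{\gamma+i\sigma}-1),\qquad w,\sigma\in\R .
\end{equation}
Its imaginary part is Kepler's equation. Since $|ue^\gamma|<1$ on $Q$, it has a unique solution $\sigma$. The real part then defines a real analytic function $w$ on $Q$, which we call the \emph{model wall} with parameters $(x,u,t)$. We have $w(0)=t$, and changing $t$ adds a constant to $w$.

\begin{thm}\label{Thm:Walls}
Let $w_1,\dots,w_M$ be model walls, and prescribe an accuracy. There are a support $A$ with $k$ elements, a continuous map $\iota:Q\to T_A$, and functions $w_\nu'$ that approximate $w_\nu$ in $C^1(Q)$ to this accuracy, such that
\begin{enumerate}
\item $\iota(q)$ has a root on $S^1$ if and only if $w'_\nu(q)=0$ for some $\nu$, and
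\item the map $S^1\times Q\to T_A$ given by $\iota$ and the circle action is injective.
\end{enumerate}
\end{thm}

\begin{proof}
Let $w_\nu$ have parameters $(x^\nu,u_\nu,t_\nu)$. Choose $P_0$ by Lemma \ref{Lem:Independent} with $\eta$ small, and put $\xi_l=e^{i\theta_l}$. By Kronecker's theorem there are $b_2<b_3<\dots<b_r$ such that $\xi_\nu^{b_i}$ is $\eta$-close to $x^\nu_i$ for all $i$ and all $\nu\le M$. Put $\delta(z)=\delta_0+\sum\delta_iz^{b_i}$ and $\delta^*(z)=2\sum_{i\ge3}z^{b_i}$. We take $A=\{0,b_1,\dots,b_r,N,n\}$ and
\[
f\ =\ \iota(\delta,\gamma)\ =\ z^N-P_0(z)-\frac\eps N\Big(\delta(z)+\delta^*(z)+\tfrac13e^\gamma z^n\Big).
\]
The term $\delta^*$ keeps the coefficients of $z^{b_3},\dots,z^{b_r}$ non-zero on $Q$. We fix a small $\eps>0$ and then let $N$ and $n$ tend to infinity as follows.

\emph{Choice of $N$.} Let $\kappa_l\ne0$ be the derivative of $\log|P_0(e^{i\theta})|$ at $\theta_l$, and put
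\[
\beta_\nu=u_\nu+\frac{\delta^*(\xi_\nu)}{P_0(\xi_\nu)},\qquad \tau_\nu=t_\nu-\RE\beta_\nu,\qquad \psi(\theta)=N\theta-\arg P_0(e^{i\theta}).
\]
By Kronecker's theorem, $N$ can run through a sequence along which, modulo $2\pi$,
\[
\psi(\theta_\nu)\to-\eps\tau_\nu/\kappa_\nu\quad(\nu\le M),\qquad\psi(\theta_l)\to\pi\quad(l>M).
\]
Let $\vartheta_\nu$ be the solution of $\psi\in2\pi\Z$ nearest to $\theta_\nu$. Then $\vartheta_\nu\to\theta_\nu$ and $N\log|P_0(e^{i\vartheta_\nu})|\to\eps\tau_\nu$.

\emph{Choice of $n$.} Finitely many of the points $(e^{ib\theta_\nu})_{\nu\le M}$, $b\in\N$, are already $\eta$-dense in $(S^1)^M$. Since $\vartheta_\nu\to\theta_\nu$, we can therefore choose $n=N^2/\eps+O(1)$ such that each
\[
u'_\nu\ =\ \tfrac13\,e^{in\vartheta_\nu+i\IM\beta_\nu}/P_0(\xi_\nu)
\]
is $\eta$-close to $u_\nu$.

\emph{Proof of} (1). Suppose $f(e^{i\theta})=0$. Comparing norms gives $|\theta-\theta_l|\le C\eps/N$ for some $l$, with $C$ independent of $\eps$ and $N$. Comparing arguments shows that $\psi(\theta)$ is within $O(\eps/N)$ of $2\pi\Z$. As $\eps$ is small, this forces $l=\nu\le M$ and
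\[
\theta\ =\ \vartheta_\nu+\eps(\sigma+\IM\beta_\nu)/N^2,
\]
with $\sigma$ in a large interval independent of $N$. For any $\theta$ of this form,
\[
\frac{e^{iN\theta}}{P_0(e^{i\theta})}\ =\ 1+\frac\eps N\big(i\sigma+i\IM\beta_\nu-\tau_\nu+o(1)\big).
\]
Therefore
\[
-\frac N\eps\cdot\frac{f(e^{i\theta})}{P_0(e^{i\theta})}\ =\ t_\nu+\frac{\delta(\xi_\nu)}{P_0(\xi_\nu)}+u'_\nu e^{\gamma+i\sigma}-u_\nu-i\sigma+o(1),
\]
where the error tends to zero in $C^1$ with respect to $(\delta,\gamma,\sigma)$. Up to a $C^1$-error $O(\eta)+o(1)$, the right hand side is
\[
t_\nu+\delta[x^\nu]+u_\nu(e^{\gamma+i\sigma}-1)-i\sigma .
\]
So its imaginary part has negative $\sigma$-derivative, bounded away from zero, and vanishes for exactly one $\sigma$. Let $w_\nu'$ be its real part at that $\sigma$. Then (1) holds, and $w'_\nu$ is $C^1$-close to $w_\nu$ by the implicit function theorem.

\emph{Proof of} (2). Suppose that $f$ and $\omega^{-N}f(\omega z)$ both lie in $\iota(Q)$, with $|\omega|=1$. Their constant terms are negative, so $\omega^N=1$. For $i=1,2$, their coefficients of $z^{b_i}$ are $-c_i+O(\eps/N)$, so $|\omega^{b_i}-1|=O(\eps/N)$. Every $N$-th root of unity other than $1$ has distance at least $4/N$ from $1$. Hence $\omega^{b_1}=\omega^{b_2}=1$ for small $\eps$, and $\omega=1$. As $\iota$ is injective, (2) follows.
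\end{proof}

It remains to find model walls that cut out balls. This is a finite computation.

\begin{lemma}\label{Lem:Peak}
There are model walls $v_0,\dots,v_{r+2}$ and an analytic family $w^\phi$, $\phi\in\R^r$, of model walls, all vanishing at $0\in E$, with the following properties.
\begin{enumerate}
\item The differentials of $v_1,\dots,v_{r+2}$ at $0$ are independent. Thus $Y=\{v_1=\dots=v_{r+2}=0\}$ is a manifold of dimension $r+1$ near $0$.
\item The function $w^0|_Y$ has a critical point at $0$ with positive definite Hessian.
\item The $r$ linear forms $\partial_{\phi_i}(d_0w^\phi)|_{\phi=0}$ are independent on $T_0Y$, and $d_0v_0$ does not vanish on their common kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The configuration.} We use $r+3$ walls $w_l$ with $t=0$, indexed by $l\in\{1,2,3\}\sqcup\Z/r$. We write functions of $l$ as vectors, with the value on $\Z/r$ after a semicolon. Products and quotients are taken entrywise. Put
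\[
\lambda=(-1,1,-1;\tfrac1r),\qquad \mathbf a=(i,-1,-i;1),\qquad \mathbf e=(i,-1,-i;0),
\]
\[
u=\frac{3\mathbf a+1}{3(3+\mathbf a)},\qquad d=1-u=\frac8{3(3+\mathbf a)}.
\]
Then $|u_l|=1/3$.

Let $H$ be the space of functions supported on $\Z/r$ with sum zero, and let $\chi(l)=e^{2\pi il/r}$ on $\Z/r$. For generic $\omega_1,\dots,\omega_{r-2}\in S^1$, define elements of $H$ by
\[
s_1=i\chi,\qquad s_2=\overline{i\chi},\qquad s_{m+2}=\omega_m\chi^m\quad(1\le m\le r-2).
\]
They form an affine basis of $H$, since $\omega_1\ne i$. The wall $w_l$ has parameters $u_l$ and $x^l=((\mathbf e+s_1)_l,\dots,(\mathbf e+s_r)_l)\in\mathcal X$. As $\delta$ runs through $\C^{r+1}$, the vector $\delta[x]=(\delta[x^l])_l$ runs through $\C\mathbf 1\oplus\C\mathbf e\oplus H$. Its $\mathbf e$-coordinate is $\delta_1+\dots+\delta_r$.

Expanding \eqref{Equ:Wall} at the origin gives
\begin{equation}\label{Equ:Taylor}
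\frac{w_l}{d_l}+i\sigma_l\ =\ J_l+\frac{u_l}{2d_l}(\gamma+i\sigma_l)^2+O(3),\qquad J=\frac{\delta[x]+u\gamma}d .
\end{equation}
One checks that $\lambda/d$ annihilates $\mathbf 1$, $\mathbf e$, $H$ and $u$. Hence $J$ maps $\C^{r+2}$ to $\lambda^\perp=\{y:\sum\lambda_ly_l=0\}$.

\emph{Proof of} (1). Every $y\in\lambda^\perp$ has a unique representation
\[
y\ =\ c\mathbf 1+(-q,-p,q;p)+h,\qquad h\in H .
\]
With $\Gamma=5p-2iq-c$, a comparison of entries gives
\begin{equation}\label{Equ:Identity}
d\,(y+\Gamma)\ =\ \tfrac43(3p-iq)\mathbf 1-\tfrac43(p-iq)\mathbf e+\tfrac23h .
\end{equation}
So the equation $J=iy$ is solved by
\begin{equation}\label{Equ:Solve}
\gamma=i\Gamma,\qquad\delta[x]=id\,(y+\Gamma)-i\Gamma .
\end{equation}
Thus $J:\C^{r+2}\to\lambda^\perp$ is surjective, and by dimension it is an isomorphism.

By \eqref{Equ:Taylor}, $d_0w_l$ is a positive multiple of $\RE J_l$. On $\C^{r+2}$ these forms satisfy only the relation given by $\lambda$, whose coefficients are all non-zero. Their common kernel is given by \eqref{Equ:Solve} with real $y$. The direction $y=\mathbf 1$ has $\delta_0=i$, so it is complementary to $E$. Hence (1) holds if $v_1,\dots,v_{r+2}$ are the walls other than $w_1$. Moreover, real $(p,q,h)$ are coordinates on $T_0Y$.

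\emph{Proof of} (2). On $T_0Y$ we have $\sigma=y$ to first order. Multiply \eqref{Equ:Taylor} by $\lambda_l$, sum over $l$, and take real parts. Since $\lambda_1=-1$ and $u/d=(3\mathbf a+1)/8$, the function $w_1|_Y$ has no linear term. Its quadratic term is a positive multiple of $\RE\sum_l\lambda_l(3\mathbf a_l+1)(y_l+\Gamma)^2$. Here
\begin{align*}
\lambda(3\mathbf a+1)&=(-1-3i,\,-2,\,-1+3i;\,\tfrac4r),\\
y+\Gamma&=p\,(5,4,5;6)+q\,(-1-2i,\,-2i,\,1-2i;\,-2i)+h .
\end{align*}
The real part of the sum therefore equals
\[
62p^2+22q^2+\tfrac4r\sum_l h_l^2,
\]
which is positive definite.

\emph{Proof of} (3). Let $w^\phi$ arise from $w^0=w_1$ by rotating $u_1$, by rotating all coordinates of $x^1=(i,\dots,i)$ simultaneously, and by rotating the coordinates $3,\dots,r$ separately. These $r$ rotations keep $x^1$ in $\mathcal X$.

Since $\RE J_1=0$ on $T_0Y$, the forms in (3) are positive multiples of the corresponding derivatives of $\RE J_1$. By \eqref{Equ:Identity} and \eqref{Equ:Solve}, these derivatives are
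\[
-\RE\frac{u_1(y_1+\Gamma)}{d_1}=-\tfrac58(p+q),\qquad-\RE\frac{\delta_1+\dots+\delta_r}{d_1}=\tfrac12(3q-p),
\]
and $-\RE(\delta_m/d_1)$ for $3\le m\le r$. The first two are independent and cut out the subspace $p=q=0$. On this subspace $\gamma=\delta_0=0$, $\sum\delta_m=0$ and $\sum\delta_ms_m=\frac{2i}3h$.

Let $r\ge3$ and $h=\sum_{m=1}^{r-1}\hat h_m\chi^m$, so that $\hat h_{r-m}=\overline{\hat h_m}$. For $2\le m\le r-2$ we get $\delta_{m+2}=\frac{2i}3\hat h_m/\omega_m$. For generic $\omega_m$, the corresponding $r-3$ forms are independent and cut out $\hat h_2=\dots=\hat h_{r-2}=0$. On that subspace,
\[
(\omega_1-i)\,\delta_3\ =\ -\tfrac43\IM\hat h_1 .
\]
So the last form is non-zero there for generic $\omega_1$. Hence all $r$ forms are independent.

Their common kernel is spanned by a vector with $p=q=0$ and $h_l\ne0$ for some $l$. Let $v_0$ be the model wall with parameters $(x^l,i/3,0)$. Its differential on this vector is a positive multiple of $\RE\big(ih_l/(1-i/3)\big)$, which is non-zero.
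\end{proof}

\section{The Topological Structure of the Parameter Space of Fewnomials}\label{Sec:Top}

We start with the obstruction. The first step of its proof is the usual argument for the polynomial convexity of the complement of a connected family of hyperplanes; see \cite{APS}.

\begin{thm}\label{Thm:Vanishing}
Let $\#A=k\ge3$, and let $C\simeq S^1\times K$ be a component of $U_j^A$. Then $H_i(K;\Q)=0$ for $i>k-2$. If $C$ has rank one, then $H_i(K;\Q)=0$ for $i>k-3$.
\end{thm}

\begin{proof}
Allow coefficients to vanish, and let $\widetilde V$ be the set of $f\in\C^A$ with $f(1)=1$ and without roots on $S^1$. This is an open subset of the affine space $\{f(1)=1\}\cong\C^{k-1}$.

Let $L\subset\widetilde V$ be compact, and let $\mathcal P(L)$ be the uniform closure of the polynomial functions on $L$. The functions $\ell_z(f)=f(z)$, $z\in S^1$, are uniformly bounded away from zero on $L$. So if $\ell_z$ is invertible in $\mathcal P(L)$, then so is $\ell_{z'}$ for all $z'\in S^1$ within a fixed distance of $z$. Since $\ell_1=1$, all $\ell_z$ are invertible. Hence they have no zeros on the polynomial hull of $L$, and this hull lies in $\widetilde V$.

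Thus $\widetilde V$ is a domain of holomorphy and a Runge domain. Removing the coordinate hyperplanes gives $V$, which is again a domain of holomorphy. The complex cohomology of a domain of holomorphy in $\C^m$ vanishes above degree $m$. By Serre's theorem, that of a Runge domain vanishes also in degree $m$; see \cite[Sections 2.7 and 4.2]{Hor}. With Lemma \ref{Lem:Reduction} and the K\"unneth formula, this gives the first claim.

For the second claim, it suffices to show that a component of $V$ of rank one is a whole component of $\widetilde V$. Complex hyperplanes do not disconnect a domain. So otherwise the component contains a small loop around some hyperplane $c_a=0$. In $H_1(T_A)=\Z^A/\Z\mathbf 1$, this loop is a unit vector, while a circle orbit has the class $(a)_{a\in A}$. For $k\ge3$ these two classes are independent, so the rank would be at least two.
\end{proof}

We can now prove the main theorem, which shows that the bound $k-3$ is optimal.

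\begin{thm}\label{Thm:Main}
Let $k\ge5$, and let $K\subset\R^{k-3}$ be a non-empty compact polyhedron. There are a support $A$ with $k$ elements and an index $j$ such that $U_j^A$ has a component of rank one that is homotopy equivalent to $S^1\times\Sigma K$. If $K$ is connected, the same statement holds with $S^1\times K$ in place of $S^1\times\Sigma K$.
\end{thm}

\begin{proof}
Put $r=k-3$ and apply Lemma \ref{Lem:Peak}. To obtain $\Sigma K$, let $v=(v_1,\dots,v_{r+2})$. To obtain $K$, let $v=(v_0,\dots,v_{r+2})$. The manifold $\{v=0\}$ has dimension $r+1$ in the first case and $r$ in the second. In both cases, the Hessian of $w^0$ on it is positive definite, and the $r$ forms in Lemma \ref{Lem:Peak}(3) are independent on its tangent space.

Hence we can complete $v$ to analytic coordinates $(y,v)$ near $0\in E$ in which
\[
w^\phi(y,0)\ =\ |y|^2+\langle\Xi\phi,y\rangle+O\big((|y|+|\phi|)^3\big).
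\]
Here $\Xi$ is a linear isomorphism onto the span of the first $r$ coordinate axes. Substitute $(\eta y,\eta^3v)$ for $(y,v)$. As $\eta\to0$,
\[
\eta^{-2}\big(w^{\eta\phi}(\eta y,\eta^3v)+\eta^2t\big)\ \longrightarrow\ |y|^2+\langle\Xi\phi,y\rangle+t
\]
in $C^1$ on every box. Up to sign, each function in \eqref{Equ:Balls} has the form of this limit. Moreover, the model walls $v_i\pm\eta^3$ become $\eta^3(v_i\pm1)$ in the new coordinates.

Let $g$ be the system consisting of \eqref{Equ:Balls} and the inequalities $1\pm v_i>0$. By Lemma \ref{Lem:Balls}, it is regular on a large box $X$, and $R(g)$ is homotopy equivalent to $\Sigma K$, respectively $K$. For small $\eta$, the box $X$ corresponds to a subset of the interior of $Q$. On $X$, the functions of $g$ are then arbitrarily $C^1$-close to non-zero constant multiples of finitely many model walls.

Fix such an $\eta$ and apply Theorem \ref{Thm:Walls} to these walls. Let $g'$ consist of the same multiples of the functions $w'_\nu$. By Lemma \ref{Lem:Stable}, $R(g')\simeq R(g)$, and the closure of $R(g')$ lies in the interior of $X$. In particular $R(g')$ is connected, and at each of its boundary points some $w'_\nu$ vanishes.

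The manifolds $S^1\times\operatorname{int}Q$ and $T_A$ have the same dimension. So the map in Theorem \ref{Thm:Walls}(2) is an open embedding on $S^1\times\operatorname{int}Q$. By Theorem \ref{Thm:Walls}(1), it identifies $S^1\times R(g')$ with a component of $V$. This component is relatively compact, so it lies in some $V_j$ with $1\le j\le n-1$. It has rank one because $Q$ is contractible. Lemma \ref{Lem:Reduction} completes the proof.
\end{proof}

\begin{cor}\label{Cor:Main}\leavevmode
\begin{enumerate}
\item Let $k\ge5$. As $A$ ranges over the supports with $k$ elements, the rational Poincar\'e polynomials of the components of rank one of the sets $U_j^A$ are exactly the polynomials $(1+x)p(x)$ with $p\in\N[x]$, $p(0)=1$ and $\deg p\le k-3$.
\item For $d\ge2$, the least number of terms for which some $U_j^A$ has a component homotopy equivalent to $S^1\times S^d$ is $d+3$.
\item For every finite connected complex $K$ of dimension $d\ge1$, the homotopy type $S^1\times K$ occurs with $2d+3$ terms. For every finitely presented group $G$, the fundamental group $\Z\times G$ occurs with seven terms.
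\end{enumerate}
\end{cor}

\begin{proof}
(1) The conditions are necessary by Lemma \ref{Lem:Reduction} and Theorem \ref{Thm:Vanishing}. Conversely, let $p=1+\sum p_ix^i$. Take in $\R^{k-3}$ a wedge of $p_i$ spheres $S^{i-1}$ for each $i\ge2$, together with $p_1$ isolated points. The suspension of this polyhedron has Poincar\'e polynomial $p$, and Theorem \ref{Thm:Main} applies.

(2) Theorem \ref{Thm:Main} for $S^{d-1}\subset\R^d$ shows that $d+3$ terms suffice. Conversely, such a component has first Betti number one and hence rank one. So $k\ge d+3$ by Theorem \ref{Thm:Vanishing}.

(3) By a theorem of Stallings, every finite complex of dimension $d$ is homotopy equivalent to a compact polyhedron in $\R^{2d}$; see \cite{DR}. Apply Theorem \ref{Thm:Main}. For the last claim, take a presentation complex of $G$.
\end{proof}

\section{The Growth of the Topology with the Degree}\label{Sec:Growth}

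Let $b(\cdot)$ denote the sum of the rational Betti numbers, and $b_c(\cdot)$ its analog for cohomology with compact supports. The upper bound combines two known methods: the descent spectral sequence, used for Betti numbers in \cite{GVZ}, and decomposition into members of a fixed o-minimal family, as in \cite{Basu}.

\begin{thm}\label{Thm:Upper}
For every $k\ge3$ there is a constant $C_k$ such that every support $A$ with $\#A=k$ and $\max A=n$ satisfies
\[
\sum_{j=1}^{n-1}b(U_j^A)\ \le\ C_k\,n^{2k-4}.
\]
\end{thm}

\begin{proof}
Let $\Delta$ be the complement of $V/S^1$ in the orientable manifold $T_A/S^1$, which has total Betti number $2^{k-2}$. Lemma \ref{Lem:Reduction} and Poincar\'e duality give
\[
\sum_jb(U_j^A)\ \le\ 2\,b_c(V/S^1)\ \le\ 2^{k-1}+2\,b_c(\Delta).
\]

The projection of $I_0=\{f\in T_A:f(1)=0\}$ to $\Delta$ is proper and surjective with finite fibers. In particular, $\dim\Delta\le2k-4$. Since the circle action is free, the $(p+1)$-fold fiber product is
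\[
I_p=\{(f,\zeta_1,\dots,\zeta_p)\in I_0\times(S^1)^p\ :\ f(\zeta_1)=\dots=f(\zeta_p)=0\}.
\]
The direct images of the constant sheaves on $I_0,I_1,\dots$ resolve the constant sheaf on $\Delta$. Indeed, each stalk of this complex computes the cohomology of a simplex. So there is a spectral sequence $H_c^q(I_p)\Rightarrow H_c^{p+q}(\Delta)$, and
\[
b_c(\Delta)\ \le\ \sum_{p=0}^{2k-4}b_c(I_p).
\]

Cut $S^1$ at the $n$-th roots of unity into $n$ points and $n$ open arcs. This stratifies $I_p$ into $(2n)^p$ locally closed pieces. On an arc we write $\zeta=\omega e^{2\pi is/n}$ with $0<s<1$. The equation $f(\zeta)=0$ then takes the form
\[
\sum_{a\in A}c_a\,\omega_a\,e^{2\pi i\alpha_as}=0,\qquad\omega_a\in S^1,\quad\alpha_a\in[0,1].
\]
Regard the $\omega_a$ and $\alpha_a$ as parameters. Then all pieces belong to finitely many families, depending only on $k$ and $p$, that are definable in the o-minimal structure $\R_{\mathrm{an}}$. A definable family contains only finitely many homeomorphism types \cite[Chapter 9]{vdD}. As $b_c$ is subadditive over the stratification, we obtain $b_c(I_p)=O_{k,p}(n^p)$.
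\end{proof}

The next theorem shows that the exponent is sharp, and that every $j$ away from the two ends contributes its full share.

\begin{thm}\label{Thm:Lower}
Let $k\ge4$. Let $B\subset\N$ have $k-1$ elements, with $0\in B$ and $\gcd B=1$, and assume that the differences $a-a'$ of distinct elements of $B$ are pairwise distinct. For every $\eps>0$ there is $c>0$ such that, for all large $n$ and $A=B\cup\{n\}$, each set $U_j^A$ with $\eps n\le j\le(1-\eps)n$ has at least $c\,n^{2k-5}$ components.
\end{thm}

\begin{proof}
Write $f=z^n-P$ with $P\in(\C^*)^B$, and work in the slice $S=\{P(0)>0\}$, which has dimension $2k-3$. The space $T_A/S^1$ is the quotient of $S$ by the $n$-th roots of unity. So it suffices to find $c\,n^{2k-4}$ components of $V_j\cap S$. By compactness, we may restrict $j/n$ to a small neighborhood of a given $x\in(0,1)$.

Let $m=\max B$, and let $\mu(P)$ be the proportion of $S^1$ on which $|P|<1$. For a suitable $\kappa>1/2$, the polynomial $\kappa(1+z^m)$ has $\mu=x$. Perturbing and rescaling it, we obtain $P_0=\sum c_az^a\in S$ with $\mu(P_0)=x$ such that $|P_0|^2-1$ has $2m$ simple zeros on $S^1$. Near $P_0$, their arguments $\theta_l(P)$ and the function $\mu(P)$ are analytic. Multiplying $P$ by positive constants shows that $d\mu\ne0$.

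\emph{The differentials $d\theta_l$ span the cotangent space of $S$ at $P_0$.} Suppose that they all vanish on $g=\sum\gamma_ac_az^a$. Then $2\RE(g\overline{P_0})$ vanishes at all $2m$ zeros. It is a trigonometric polynomial of degree at most $m$, so it equals $\beta(|P_0|^2-1)$ for some real $\beta$. The differences in $B$ are distinct, so $\gamma_a+\overline{\gamma_{a'}}=\beta$ whenever $a\ne a'$. Since $\#B\ge3$, all $\gamma_a$ are equal. The constant terms now give $\beta\sum|c_a|^2=\beta(\sum|c_a|^2-1)$. Hence $\beta=0$ and $g\in i\R P_0$. Such a $g$ is tangent to $S$ only if $g=0$.

\emph{The components are small.} Near $P_0$, the polynomial $f$ has a root on $S^1$ if and only if one of the functions
\[
h_l(P)\ =\ n\,\theta_l(P)-\arg P(e^{i\theta_l(P)})
\]
lies in $2\pi\Z$. By the previous step, $2k-3$ of the functions $h_l/n$ converge in $C^1$ to local coordinates. They are therefore uniformly bi-Lipschitz coordinates on a fixed ball around $P_0$. Along a path in $V$ inside this ball, each $h_l$ changes by less than $2\pi$. So every component of $V\cap S$ that meets the ball of half the radius has diameter $O(1/n)$.

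\emph{Many components belong to $V_j$.} Let $f\in V$. On an arc where $|P|<1$, the function $\arg f-n\theta$ changes by at most $\pi$. On an arc where $|P|>1$, the same holds for $\arg f-\arg P$. So $f$ has $n\mu(P)+O(1)$ roots in the unit disk.

Consider a ball in $S$ of radius $C/n$, centered on the hypersurface $\mu=j/n$ near $P_0$. For a large constant $C$, it contains polynomials in $V$ with fewer than $j$ roots in the disk and others with more than $j$.

The polynomials with at least two roots on $S^1$, counted with multiplicity, form a set of real codimension at least two. Indeed, two prescribed roots impose independent complex linear conditions, because $\gcd A=1$. This set is invariant under the circle action, so it does not disconnect the ball. Hence the ball contains a polynomial with at most one root on $S^1$, at most $j$ roots in the open disk and at least $j$ roots in the closed disk. An arbitrarily small positive rescaling of $z$ moves it into $V_j\cap S$.

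The hypersurface has dimension $2k-4$. So it carries at least $c\,n^{2k-4}$ such balls whose mutual distances exceed the diameters of the components. This proves the claim.
\end{proof}

Such sets $B$ exist for every $k\ge4$, for instance $B=\{2^i-1:0\le i\le k-2\}$. Summing over $j$ shows that Theorem \ref{Thm:Upper} is optimal up to the constant.

\section{Final Remarks}\label{Sec:Final}

Our results do not settle Question (A) for tetranomials. Theorem \ref{Thm:Vanishing} allows the Poincar\'e polynomials $(1+x)(1+p_1x)$. Our construction, however, spends four terms on placing the roots and a fifth on bending the walls.

In Question (B), one dimension remains. With $k\ge5$ terms, all connected compact polyhedra in $\R^{k-3}$ occur, and the sphere $S^{k-2}\subset\R^{k-1}$ does not. In $\R^{k-2}$ we have obtained the suspensions, but we do not know whether all connected polyhedra occur.

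Theorem \ref{Thm:Upper} bounds $b(U_j^A)$ by $O(n^{2k-5})$ on average over $j$. We do not know whether this holds for each $j$. Finally, the theorem of \cite{TdW} also describes the complements of the sets $U_j^A$, whose homotopy types for $k\ge4$ are not treated here.

\end{document}
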